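\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ec}{\mathrm{ec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\vspace{\baselineskip}\noindent
  \refstepcounter{section}\textbf{\thesection.#1}\quad}
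\newcommand{\Proof}{\par\medskip\noindent\textbf{Proof.} }
\newcommand{\Qed}{\unskip\nolinebreak\hfill\hbox{\quad$\square$}}

\begin{document}
\begin{center}
{\bfseries\Large Weil classes and Hodge classes of bounded codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\para{~Introduction.}Let $X$ be a complex abelian variety. Put $V_X=\HH^1(X,\Q)$, let $\cB(X)=\oplus_i\cB^i(X)$ be the ring of Hodge classes, graded by codimension, and let $\cD(X)$ be the subalgebra generated by divisor classes. Hodge classes in $\cD(X)$ are \textsl{decomposable}; the others are \textsl{exceptional}. If $F\subseteq\End^0(X)$ is a field containing the identity and $r=\dim_FV_X$, then
$$W_F=W_F(X)=\Wedge^r_FV_X\subseteq\HH^r(X,\Q)$$
is the space of \textsl{Weil classes}.

Weil \cite{Weil} used these spaces to produce exceptional Hodge classes, and Murty \cite{Murty} found exceptional classes on abelian varieties of type III. Moonen and Zarhin \cite[Criterion~13]{MZ} gave a criterion, for arbitrary $F$, for $W_F$ to be exceptional. Since then, classes of higher codimension have become useful as generators. Hazama \cite{Haz} (see also \cite[\S8]{MilAIM}) reduced the Hodge conjecture for CM abelian varieties to codimension $2$. The recent proof of that case of the conjecture in \cite{OAI} passes through this reduction; see the report \cite{MilRep}. Markman \cite{Mar} proved that Weil classes are algebraic on fourfolds of Weil type and on split sixfolds. We therefore ask what becomes of the criterion when divisors are replaced by Hodge classes of codimension at most $c$.

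By a \textsl{system} $\cS$ we mean a family of graded $\Q$-algebras $\cD(X)\subseteq\cS(X)\subseteq\cB(X)$, one for each complex abelian variety, which is stable under pull-back and push-forward by homomorphisms. The algebraic classes form a system. Let $\cD_c$ be the smallest system containing all Hodge classes of codimension $\le c$ on all abelian varieties. Then $\cD_1=\cD$, by Milne \cite[\S5]{MilLef}. The \textsl{essential codimension} $\ec(\gamma)$ of a Hodge class $\gamma$ on $X$ is the least $c\ge1$ with $\gamma\in\cD_c(X)$. Our questions are
\begin{itemize}
\item[\bf Q1:] for which $X$, $F$ and $c$ is $W_F$ contained in $\cD_c(X)$?
\item[\bf Q2:] which Hodge classes are generated by those of codimension $2$ together with a given set of Hodge classes?
\end{itemize}

The case $c=1$ of Q1 is the problem of \cite{MZ}. Criterion~\ref{crit1} gives a uniform answer to it, valid in every characteristic, and corrects the type III case of the earlier criterion. Our main result, Criterion~\ref{crit2}, answers Q1 for every $c\ge2$, with no restriction on $X$ or $F$. It follows from Theorem~\ref{thm}, which answers Q2 and determines the essential codimension of every Hodge class. For instance, the Weil classes on a very general abelian $2n$-fold of Weil type have essential codimension $n$. So Hazama's reduction does not extend to all abelian varieties, with any bound in place of $2$. On products of abelian varieties of dimension $\le g$, where $g\ge4$, the optimal bound is $g-2$.

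The proofs use the classification of Satake \cite{Sat} and Deligne \cite{Del}, Deligne's device of twisting by a CM field, and a form of Hazama's combinatorial argument. We construct no new algebraic cycles, and the algebraicity of Weil classes in general is not settled here.

\para{}\label{basic}For $\sigma\colon F\to\C$ let $V_\sigma\subseteq V_{X,\C}$ be the $\sigma$-eigenspace, and let $w_\sigma$ generate the line $\Wedge^rV_\sigma$. Then $W_F\otimes\C=\oplus_\sigma\C w_\sigma$. The space $W_F$ consists of Hodge classes if and only if each $V_\sigma$ has Hodge numbers $(r/2,r/2)$; see \cite[\S\S2--4]{MZ}. Pull-back by $f\in F$ multiplies $W_F$ by $f^r$, and these powers span $F$ over $\Q$. Hence a system containing one non-zero element of $W_F$ contains them all, and we may write $\ec(W_F)$.

We can express Q1 without push-forwards. Let $\cA_c(X)$ be the subalgebra of $\cB(X)$ generated by the $\cB^i(X)$ with $i\le c$. For an abelian variety $Y$, let $F\otimes Y$ be $Y^{[F:\Q]}$ with $F$ acting by the regular representation.

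\para{~Lemma.}\label{stable}\textsl{We have $W_F(X)\subseteq\cD_c(X)$ if and only if $W_F(X')\subseteq\cA_c(X')$ for some $X'$ of the form $X\times(F\otimes Y)$.}

\Proof The classes $\pr_{X*}\beta$, with $Y$ arbitrary and $\beta\in\cA_c(X\times Y)$, form a system. Indeed, the class of a point is decomposable, so any two of them can be obtained from the same $Y$. Stability under products and pull-backs follows from base change. For push-forward by $f$ one multiplies by the class of the graph of $f$, which is a pull-back of the class of a point. So these classes make up $\cD_c(X)$.

Recall that $\cB(X)_\C$ is the ring of invariants of the Hodge group $\Hg(X)$ in $\Wedge V_{X,\C}$. The $\sigma$-eigenspace of $V_{X',\C}$ is $V_\sigma\oplus V_{Y,\C}$, which is also a direct summand of the representation $V_{X\times Y,\C}$. The equivariant projections and inclusions induce maps of exterior algebras which respect $\cA_c\otimes\C$. If $\beta\in\cA_c(X\times Y)_\C$ is homogeneous and $\pr_{X*}\beta=w_\sigma$, then $\beta$ projects to a generator of the top exterior power of $V_\sigma\oplus V_{Y,\C}$. Conversely, such a generator, viewed on $X\times Y$, pushes forward to a non-zero multiple of $w_\sigma$. \Qed

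\para{}\label{mult}We begin with $c=1$. Let $E$ be the center of $\End^0(X)$, and let $\tau$ run over the homomorphisms $E\to\C$. Each $\tau$ belongs to a simple factor of $X$, and we give it the Albert type of that factor. Let $\tau'$ be the composite of $\tau$ with a Rosati involution. The $\tau$-eigenspace of $V_{X,\C}$ is $M_\tau\otimes U_\tau$, where $M_\tau$ is the simple module over the matrix algebra $\End^0(X)\otimes_{E,\tau}\C$. Put $u_\tau=\dim U_\tau$. Let $M_{\sigma,\tau}$ be the $\sigma$-eigenspace of $F$ in $M_\tau$, and let $m(\sigma,\tau)$ be its dimension. Thus
$$V_\sigma=\bigoplus_\tau M_{\sigma,\tau}\otimes U_\tau,\qquad r=\sum_\tau u_\tau\, m(\sigma,\tau).$$

Divisor classes correspond to Rosati-symmetric endomorphisms. On the matrix algebras above, the Rosati involution is orthogonal for types I and II, is symplectic for type III, and interchanges $\tau$ and $\tau'$ for type IV \cite[\S\S20--21]{Mum}. Therefore
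\begin{equation}\label{NS}
\cD^1(X)_\C=\bigoplus_{\mathrm{I,II}}\Sym^2M_\tau\otimes\theta_\tau\ \oplus\ \bigoplus_{\mathrm{III}}\Wedge^2M_\tau\otimes\theta_\tau\ \oplus\bigoplus_{\mathrm{IV},\,\{\tau,\tau'\}}M_\tau\otimes M_{\tau'}\otimes\theta_\tau ,
\end{equation}
where $\theta_\tau$ is a non-degenerate tensor in $\Wedge^2U_\tau$, $\Sym^2U_\tau$ or $U_\tau\otimes U_{\tau'}$, respectively. Define $\rho$ by
$$2\rho=\sum_{\mathrm{I,II}}u_\tau\, m(\sigma,\tau)+\sum_{\mathrm{III}}2u_\tau\Big\lfloor\frac{m(\sigma,\tau)}2\Big\rfloor+\sum_{\mathrm{IV},\,\{\tau,\tau'\}}2u_\tau\min\{m(\sigma,\tau),m(\sigma,\tau')\}.$$

\para{~Criterion.}\label{crit1}{\slshape The number $\rho$ is independent of $\sigma$. It is the largest integer $i$ such that $W_F\subseteq\cD^i(X)\cdot\HH^{r-2i}(X,\Q)$. The following are equivalent:

\textup{(i)} $W_F\subseteq\cD(X)$;

\textup{(ii)} there is a line bundle $L$ such that $\phi_L\colon X\to X^t$ is an isogeny and $\phi_Lf=f^t\phi_L$ for all $f\in F$;

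\textup{(iii)} for one, hence every, $\sigma$, the number $m(\sigma,\tau)$ is even for all $\tau$ of type III, and $m(\sigma,\tau)=m(\sigma,\tau')$ for all $\tau$ of type IV.\par}

\Proof Put $N_\sigma=\cD^1(X)_\C\cap\Wedge^2V_\sigma$. It is given by (\ref{NS}) with $M_{\sigma,\tau}$ in place of $M_\tau$. So it is also the image of $\cD^1(X)_\C$ under the projection $\Wedge V_{X,\C}\to\Wedge V_\sigma$, and the largest rank of an element of $N_\sigma$ is $2\rho$.

By this projection, $w_\sigma$ lies in the ideal generated by $\cD^i(X)_\C$ if and only if it lies in $N_\sigma^i\cdot\Wedge V_\sigma$. Every non-zero ideal of $\Wedge V_\sigma$ contains $w_\sigma$, so this means that $N_\sigma^i\ne0$. The space $N_\sigma^i$ is spanned by $i$-th powers. Hence it is non-zero exactly when $i\le\rho$.

The classes in $\cD^1(X)$ with $\phi_Lf=f^t\phi_L$ for all $f\in F$ form a rational subspace with complexification $\oplus_\sigma N_\sigma$. By Zariski density, one of them has a component of maximal rank in every $N_\sigma$. Its radical is the first homology of an abelian subvariety on which $F$ acts, so all these ranks are equal. Thus $\rho$ is independent of $\sigma$, and each of (i), (ii), (iii) says that $2\rho=r$. \Qed

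\para{~Example.}Let $X=Y^m$, with $Y$ simple of type III and $m\ge2$. According to \cite[Criterion~13]{MZ}, the non-zero Weil classes are exceptional if and only if $2m[E:\Q]/[F:\Q]$ is odd. This integer is $\sum_\tau m(\sigma,\tau)$. The condition is therefore sufficient, and it is necessary when $E\subseteq F$, since then only one term is non-zero.

It is not necessary in general. Choose $Y$ such that $\End^0(Y)$ is the algebra of Hamilton quaternions over $E=\Q(\sqrt5)$; this is possible by \cite[Thm.~5]{Shim}. Let $F=\Q(i)$ act diagonally on $X=Y^3$. The integer above is $6$. But $m(\sigma,\tau)=3$ for both $\tau$, so the non-zero Weil classes are exceptional. Concretely, the group over $\C$ fixing all divisor classes is a product of two orthogonal groups, and a reflection in just one of them acts on $W_F\otimes\C$ as $-1$.

\para{}\label{reps}For $c\ge2$ we must consider all Hodge groups at once. The Hodge structure on $V_X$ is given by $h\colon\mathrm U(1)\to\Hg(X)_\R$, with $h(e^{it})=\exp(2it\mu)$. Here $\mu\in\Lie\Hg(X)_\C$ acts as $1/2$ on $V^{1,0}$ and as $-1/2$ on $V^{0,1}$. The group $\Hg(X)$ is connected and reductive, and conjugation by $h(i)$ is a Cartan involution.

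The projections $\Hg(X\times Y)\to\Hg(X)$ are surjective and respect $\mu$. A \textsl{representation} will mean a complex algebraic representation of some $\Hg(X)$, identified with its pull-backs under these projections. Likewise, each simple ideal of $\Lie\Hg(X)_\C$ lifts to a unique simple ideal of $\Lie\Hg(X\times Y)_\C$, and we identify the two. This gives a family $(\fg_j)_{j\in J}$ of simple Lie algebras. Each of them acts on every $V_{Y,\C}$, compatibly with homomorphisms. Let $\mu_j$ be the component of $\mu$ in $\fg_j$, and call $j$ \textsl{compact} if $\mu_j=0$.

An element $a\in\Aut(\C)$ takes $j$ to a conjugate $aj$, and a representation $U$ to a conjugate ${}^aU$. Let $\iota$ be complex conjugation. Since the Cartan involution is inner, ${}^\iota U\cong U^\vee$. So $\iota$ commutes with $\Aut(\C)$ on isomorphism classes, and the class of ${}^aU$ depends only on the restriction of $a$ to some Galois CM field.

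Let $U$ be irreducible. The rational central element $h(-1)=\exp(2\pi i\mu)$ acts by the same sign on all ${}^aU$. Hence the eigenvalues of $\mu$ on the ${}^aU$ all lie in $\Z$, or all lie in $\frac12+\Z$. Call $U$ \textsl{narrow} if $\mu$ has at most two eigenvalues on each ${}^aU$. Two such eigenvalues differ by $1$, because those of $\mathrm{ad}\,\mu$ lie in $\{0,\pm1\}$. Let $\Irr$ be the set of classes of irreducible representations occurring in some $V_{Y,\C}$. They are all narrow.

For a character $\chi$, let $f_\chi(a)$ be the eigenvalue of $\mu$ on ${}^a\chi$. The function $f_\chi$ determines $\chi$, since no proper $\Q$-subgroup of $\Hg(X)$ contains the image of $h$. It has the following property:
\begin{itemize}
\item[$(*)$] $f$ factors through $\Gal(K/\Q)$ for a Galois CM field $K$, satisfies $f(\iota a)=-f(a)$, and takes all its values in $\Z$ or all in $\frac12+\Z$.
\end{itemize}
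A \textsl{CM type} is a function $\eps$ satisfying $(*)$ with values $\pm\frac12$. Working with one pair $\{a,\iota a\}$ at a time, one sees that a function satisfying $(*)$ with values in $\{-\frac k2,-\frac k2+1,\dots,\frac k2\}$ is a sum of $k$ CM types.

Finally, a non-trivial irreducible representation $P$ of $\fg_j$ is \textsl{admissible} if $\mu_{aj}$ has at most two eigenvalues on ${}^aP$ for every $a$. All non-trivial irreducible $\fg_j$-submodules of a space $V_{Y,\C}$ are admissible. The next lemma gives a converse; the construction is that of \cite[2.3.10]{Del}.

\para{~Lemma.}\label{exist}(i) \textsl{An irreducible $U$ lies in $\Irr$ if all eigenvalues of $\mu$ on all ${}^aU$ are $\pm\frac12$.}

(ii) \textsl{Every function satisfying $(*)$ is of the form $f_\chi$.}

(iii) \textsl{If $U$ is narrow and $\eps$ is a CM type, then $U$ has a twist $U^\eps=U\otimes\chi\in\Irr$ such that $\mu$ acts on ${}^aU^\eps$ as $\eps(a)$ whenever it acts as a scalar.}

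(iv) \textsl{Let $\fg_j$ be a simple ideal of $\Lie\Hg(X)_\C$ and let $P$ be admissible. There is a $\tilde P\in\Irr$ on which $\fg_j$ acts by $P$ and the other simple ideals act trivially. It occurs in a $V_{Y,\C}$ such that $X\times Y$ has the same simple ideals as $X$.}

\Proof We use the following fact (\cite[\S1.1]{Del} and Riemann's theorem). Let $G$ be a reductive group over $\Q$, and let $h\colon\mathrm U(1)\to G_\R$ be such that $h(i)$ induces a Cartan involution. Then a rational representation of $G$ on which $\mu$ has eigenvalues $\pm\frac12$ is a polarizable Hodge structure, hence of the form $V_Y$.

For (i), apply this to a rational representation whose complexification is a sum of conjugates of $U$. For (ii) it suffices to treat a CM type, and we apply it to the norm one torus of $K$ acting on $K$.

For (iii), let $b(a)$ be the midpoint of the eigenvalues of $\mu$ on ${}^aU$. Put $f(a)=-b(a)$ if there are two eigenvalues, and $f(a)=\eps(a)-b(a)$ otherwise. Then $f$ satisfies $(*)$, and we use (ii) and (i).

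For (iv), let $\fg$ be the derived algebra of $\Lie\Hg(X)$. As in section~\ref{reps}, the class of $P$ is fixed by $\Aut(\C/K)$ for a Galois CM field $K$. The obstruction to defining $P$ over $K$ is a Brauer class, and it dies in a cyclotomic extension. Enlarging $K$, we obtain a $K$-linear representation $V$ of $\fg$ with $V\otimes_\Q\C=\oplus_{a\in\Gal(K/\Q)}{}^aP$. Let $\mu_V$ act on ${}^aP$ as $\mu_{aj}+k(a)$. Here $k(a)$ is minus the midpoint of the eigenvalues of $\mu_{aj}$ if $aj$ is not compact, and $k(a)=\eps(a)$ otherwise, for a fixed CM type $\eps$ of $K$. Then $\mu_V$ has eigenvalues $\pm\frac12$, and $i\mu_V$ comes from $(\fg\oplus K^-)\otimes\R$, where $K^-$ is the space of purely imaginary elements of $K$. The fact above applies to the group generated by $\fg$ and the norm one torus of $K$, and gives $V=V_Y$. Moreover $\Lie\Hg(X\times Y)$ lies in the algebraic Lie algebra $\Lie\Hg(X)\oplus K^-$, in which $\fg$ acts diagonally on $V_X\oplus V$. So there are no new simple ideals, and we take for $\tilde P$ the summand with $a=1$. \Qed

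\medskip
From now on we identify CM types with the characters in $\Irr$, and we fix a choice of $\tilde P$ for each $P$.

\para{}\label{degrees}For $\mu_j\ne0$, the irreducible representations on which $\mu_j$ has two eigenvalues are as follows (\cite{Sat}, \cite[1.3.9]{Del}); $\St$ denotes the standard representation.
\begin{itemize}
\item For $\mathfrak{sl}_N$, the eigenvalues on $\St$ are $q/N$ and $-p/N$, with multiplicities $p$ and $q$; we call $(p,q)$ the \textsl{signature} of $j$. One gets all $\Wedge^k\St$ with $0<k<N$ if $\min(p,q)=1$, and only $\St$ and $\St^\vee$ otherwise.
\item For $\mathfrak{so}_{2n+1}$ one gets the spin representation, and for $\mathfrak{sp}_{2n}$ one gets $\St$.
\item For $\mathfrak{so}_{2n}$ with $n\ge5$ one gets either $\St$ alone, or the two half-spin representations, on which the eigenvalues are then $\pm\frac12$. For $\mathfrak{so}_8$ one gets two of the three $8$-dimensional irreducible representations.
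\item For the exceptional algebras there are none.
\end{itemize}
Every $j$ has an admissible representation, and by minimality of the Hodge group it has a non-compact conjugate. Intersecting the lists over these conjugates gives the five cases of Table~\ref{tab}, where for $\mathfrak{so}_8$ the names are understood up to triality. Case (d) occurs when some conjugate of $j$ has $\min(p,q)\ge2$. The maximum in the last column runs over the signatures of all non-compact conjugates of $j$. Note that $c_j\ge2$ and $c_{aj}=c_j$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textsl{Case} & $\fg_j$ & \textsl{Admissible representations} & $c_j$\\
\hline
(a) & $\mathfrak{so}_{2n+1}$, resp.\ $\mathfrak{sp}_{2n}$, $n\ge2$ & spin, resp.\ $\St$ & \\
\hline
(b) & $\mathfrak{sl}_N$, $N\ge2$ & $\Wedge^k\St$, $0<k<N$ & \\
\hline
(c) & $\mathfrak{so}_{2n}$, $n\ge4$ & the two half-spins & \\
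\hline
(d) & $\mathfrak{sl}_N$, $N\ge4$ & $\St$, $\St^\vee$ & $\max_{(p,q)}\max(p,q)$\\
\hline
(e) & $\mathfrak{so}_{2n}$, $n\ge4$ & $\St$ & $n$\\
\hline
\end{tabular}
\caption{}\label{tab}
\end{table}

We now grade $\cB(X)_\C$ by the group
$$\Delta=\bigoplus_{j\text{ in case (d)}}\Z\ \oplus\bigoplus_{j\text{ in case (e)}}\Z/2\Z .$$
In case (d), write $V_{X,\C}=(\St\otimes M)\oplus(\St^\vee\otimes M')\oplus V_0$ as a $\fg_j$-module, with $V_0$ trivial. Let $t_j(z)$ act on the three summands as $z$, $z^{-1}$, $1$. It commutes with $\Hg(X)$, and for $z^N=1$ it comes from the center of $\mathrm{SL}_N$. So its weights on $\cB(X)_\C$ are multiples of $N$. We give the weight $Nd$ the $j$-degree $d$.

In case (e), write $V_{X,\C}=(\St\otimes M)\oplus V_0$. Let $s_j$ act through a fixed reflection in $\mathrm O(\St)$ on the first summand and trivially on $V_0$. It normalizes the Lie algebra of $\Hg(X)_\C$, so it acts on $\cB(X)_\C$. We give the eigenvalue $(-1)^d$ the $j$-degree $d$.

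These operators lie in the unital associative algebra generated by $\fg_j$. Hence they commute with each other and with pull-backs. They have determinant $1$, because the polarization gives $\dim M=\dim M'$ in case (d) and a symplectic form on $M$ in case (e). So they also commute with push-forwards. Products add degrees, and pull-backs and push-forwards preserve them.

The \textsl{degrees} of a Hodge class are the degrees in $\Delta$ of its non-zero homogeneous components. Let $\Delta_c\subseteq\Delta$ be the sum of the summands with $c_j\le c$.

\para{~Lemma.}\label{bound}\textsl{The degrees of all Hodge classes of codimension $\le c$ generate $\Delta_c$.}

\Proof Let $0\ne\gamma\in\cB^i(X)_\C$ have $j$-degree $d\ne0$. We show that $i\ge c_j$. In case (e) this holds because, for $k<2n$, every $\mathrm{SO}_{2n}$-invariant in $\St^{\otimes k}$ is $\mathrm O_{2n}$-invariant.

In case (d), apply an element of $\Aut(\C)$ to $\gamma$ and $j$, so that $j$ becomes non-compact with signature $(p,q)$ and $\max(p,q)=c_j$. The operator $\mu'=\mu-\mu_j$ commutes with $\fg_j$ and annihilates $\gamma$. As $\mu$ has only the eigenvalues $\pm\frac12$, the operator $\mu'$ is the scalar $(p-q)/2N$ on $\St\otimes M$ and the opposite scalar on $\St^\vee\otimes M'$. On $V_0$ its eigenvalues are $\pm\frac12$. Consider a non-zero component of $\gamma$ in
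$$\Wedge^k(\St\otimes M)\otimes\Wedge^{k'}(\St^\vee\otimes M')\otimes\Wedge^lV_0 .$$
Then $k-k'=Nd$. Since $\mu'$ kills this component, $l\ge|d|\,|p-q|$. Hence
$$2i=k+k'+l\ge|d|\,(N+|p-q|)\ge2c_j .$$

It remains to realize the generator of the $j$-th summand of $\Delta$ in codimension $c_j$. Since $V_Y^{\otimes k}\subseteq\HH^k(Y^k,\Q)$, it suffices to find an invariant of that degree in a tensor product of $2c_j$ elements of $\Irr$. Let $P=\St$. In case (e), take the Hodge star operator on $\Wedge^nP$, viewed in $\tilde P^{\otimes n}\otimes(\tilde P^\vee)^{\otimes n}$. It is invariant, and $s_j$ changes its sign.

In case (d), take the product $\tilde P^{\eps}\otimes\tilde P^{-\eps}\otimes\tilde P^{\eps}\otimes\cdots$ of $N$ factors. Its alternating tensors form a character $\chi$. If $aj$ has signature $(p,q)$, then $|f_\chi(a)|=|p-q|/2$. If $aj$ is compact, then $|f_\chi(a)|$ is $0$ or $\frac12$, according as $N$ is even or odd. Put $k=2c_j-N=\max|p-q|$. Then $|f_\chi|\le k/2$ and $2f_\chi\equiv k\bmod2$, so $\chi^{-1}$ is a product of $k$ CM types. Tensoring with them gives the required invariant. \Qed

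\para{}A \textsl{relation of length $k$} is an element $U_1+\dots+U_k$ of the free abelian group $\Z[\Irr]$ such that $U_1\otimes\dots\otimes U_k$ has a non-zero invariant. Let $R$ be the subgroup generated by the relations of length $2$ and $4$. Write $\cl U$ for the class of $U\in\Irr$ in $\Z[\Irr]/R$; thus $\cl{U^\vee}=-\cl U$.

For $j$ in case (d), put $\deg_jU=1/N$, $-1/N$ or $0$, according as $\fg_j$ acts on $U$ by copies of $\St$, by copies of $\St^\vee$, or trivially. Extend $\deg_j$ linearly. It takes integer values on relations. We shall see that, modulo $R$, these integers are the only invariants of a relation. The first step of the next proof, which concerns CM types only, is in essence Hazama's argument \cite{Haz}.

\para{~Lemma.}\label{narrow}{\slshape The map $U\mapsto\cl U$ extends to all narrow representations in such a way that

\textup{(i)} $\cl{U\otimes\chi}=\cl U+\cl\chi$ for every character $\chi$, and $\cl{U^\vee}=-\cl U$;

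\textup{(ii)} if $U_1,U_2,U_3$ are narrow and a character $\chi$ occurs in $U_1\otimes U_2\otimes U_3$, then $\cl{U_1}+\cl{U_2}+\cl{U_3}=\cl\chi$.\par}

\Proof Fix a Galois CM field $K$ of degree $2d$. The functions on $\Gal(K/\Q)$ satisfying $(*)$ form the lattice generated by the standard basis $b_1,\dots,b_d$ of $\Z^d$ and $\eps_\emptyset=(\frac12,\dots,\frac12)$, subject only to $2\eps_\emptyset=\sum b_i$. The CM types are the $\eps_I=\eps_\emptyset-\sum_{i\in I}b_i$. Put $\beta_i=\cl{\eps_\emptyset}-\cl{\eps_{\{i\}}}$. For $i\notin I$, the identity $\eps_{I\cup\{i\}}+\eps_\emptyset=\eps_I+\eps_{\{i\}}$ gives a relation of length $4$. By induction $\cl{\eps_I}=\cl{\eps_\emptyset}-\sum_{i\in I}\beta_i$. For $I=\{1,\dots,d\}$ this says that $2\cl{\eps_\emptyset}=\sum\beta_i$. So $\eps\mapsto\cl\eps$ extends uniquely to a homomorphism on the lattice. Letting $K$ grow, we get a homomorphism $\chi\mapsto\cl\chi$ on all characters.

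Suppose that $U$ and $U\otimes\chi$ both lie in $\Irr$. Then $f_\chi$ has values in $\{0,\pm1\}$, so $\chi$ is a product of two CM types $\psi,\psi'$. The relation $(U\otimes\chi)^\vee+U+\psi+\psi'$ gives $\cl{U\otimes\chi}=\cl U+\cl\chi$. For narrow $U$ we may therefore define $\cl U=\cl{U\otimes\chi}-\cl\chi$, using any $\chi$ with $U\otimes\chi\in\Irr$. Then (i) holds.

By (i), statement (ii) is unaffected by twisting. So we may replace the three representations by $U_1^\eps$, $U_2^\eps$, $U_3^{-\eps}$. Now $f_\chi$ has values in $\{\pm\frac12,\pm\frac32\}$. Suppose that $f_\chi(a)=\frac32$. Then the line ${}^a\chi$ lies in the tensor product of the three $\frac12$-eigenspaces of $\mu$. The smallest subspace $U'\subseteq{}^aU_1$ with ${}^a\chi\subseteq U'\otimes{}^aU_2\otimes{}^aU_3$ is a non-zero subrepresentation, hence all of ${}^aU_1$. The same holds for the other two factors. So $\mu$ is the scalar $\frac12$ on all three, which contradicts the choice of twists. The value $-\frac32$ is excluded in the same way. Thus $\chi$ is a CM type, and $U_1+U_2+U_3+\chi^{-1}$ is a relation of length $4$. \Qed

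\para{~Lemma.}\label{rel}\textsl{An integral linear combination of relations on which all $\deg_j$ vanish lies in $R$.}

\Proof Sums and duals of relations are relations. Modulo the elements $U+U^\vee$, we may therefore assume that we have a single relation $U_1+\dots+U_k$.

On the derived Lie algebra, $U_i$ is a tensor product of admissible representations $P_{ij}$ of distinct $\fg_j$. Hence $U_i\cong\chi_i\otimes\bigotimes_j\tilde P_{ij}$ for a character $\chi_i$. Every partial product is irreducible, and it is narrow since $U_i$ is. Repeated use of Lemma~\ref{narrow} gives $\cl{U_i}=\cl{\chi_i}+\sum_j\cl{\tilde P_{ij}}$.

Let $Q_j$ be the group of formal sums $x=\sum n_PP$ of admissible representations of $\fg_j$ for which the corresponding sum of highest weights lies in the root lattice. For such an $x$, the corresponding sum of the highest weights of the $\tilde P$ is congruent, modulo the root lattice, to a unique character $\chi_x$ of the Hodge group. Define a homomorphism
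$$\partial_j\colon Q_j\to\Z[\Irr]/R,\qquad\partial_j(x)=\sum n_P\cl{\tilde P}-\cl{\chi_x}.$$
All weights of $U_1\otimes\dots\otimes U_k$ are congruent modulo the root lattice, and $0$ is one of them. So $x_j=\sum_iP_{ij}$ lies in $Q_j$, and $\prod_i\chi_i\prod_j\chi_{x_j}=1$. It follows that
$$\sum_i\cl{U_i}=\sum_j\partial_j(x_j).$$

Call $x$ \textsl{short} if it is a sum of two or three admissible representations whose tensor product has a non-zero $\fg_j$-invariant. Then $\chi_x$ occurs in the tensor product of the $\tilde P$, so $\partial_j(x)=0$ by Lemma~\ref{narrow}. We show that $\partial_j(x_j)=0$ in each case of Table~\ref{tab}.

In cases (a) and (e), and in case (c) with $n$ even, the admissible $P$ are self-dual. Their classes modulo the root lattice are independent and of order $2$. So the short elements $2P$ generate $Q_j$.

In case (b), put $P_l=\Wedge^l\St$. The elements $P_l+P_{N-l}$ and, for $l\le N-2$, $P_1+P_l+P_{N-l-1}$ are short. Modulo these we have $P_l=lP_1$ and $NP_1=0$. Since $Q_j$ has index $N$, they generate it.

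In case (d), the hypothesis says that $x_j$ is a multiple of the short element $\St+\St^\vee$.

In case (c) with $n$ odd, $Q_j$ is generated by $P+P^\vee$ and $4P$, where $P$ is a half-spin representation. The first is short. Since $\St$ occurs in $P\otimes P$, there is a $\fg_j$-invariant in $P^{\otimes4}$. So a character $\chi$ occurs in $\tilde P^\eps\otimes\tilde P^\eps\otimes\tilde P^{-\eps}\otimes\tilde P^{-\eps}$. If $aj$ is compact, $f_\chi(a)=0$ by the choice of twists. If not, $\mu_{aj}$ already has eigenvalues $\pm\frac12$ on ${}^aP$. Then $\mu=\mu_{aj}$ on the conjugates of all four factors, and again $f_\chi(a)=0$. Thus $\chi$ is trivial and the four factors form a relation of length $4$. Undoing the twists with Lemma~\ref{narrow}(i) gives $\partial_j(4P)=0$. \Qed

\para{~Lemma.}\label{tann}\textsl{Let $\cS$ be a system and $Z\ne0$ an abelian variety. Put $T^k=\cS(Z^k)\cap V_Z^{\otimes k}$, and let $\Gamma\subseteq\GL(V_Z)$ be the algebraic group fixing all elements of all $T^k$. Then $\cS(Z)=(\Wedge V_Z)^\Gamma$.}

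\Proof This is a standard Tannakian argument. Write $V=V_Z$, and let $\theta$ be an ample class. Up to sign, $\varphi(x,y)=\int_Zxy\,\theta^{\dim Z-1}$ polarizes $V$. By the definition of a system, the $T^k$ are closed under tensor products, permutations and contraction with $\varphi$, and $T^2$ contains the inverse form. Identify $V$ with $V^\vee$ through $\varphi$. The spaces $T^{k+l}\subseteq\mathrm{Hom}(V^{\otimes k},V^{\otimes l})$ are then the morphisms of a rigid tensor category with objects $V^{\otimes k}$. Adjoin finite direct sums.

All morphisms commute with $h(i)$. So their adjoints for the positive definite forms induced by $\pm\varphi(x,h(i)y)$ are their transposes for $\varphi$, and these are again morphisms. Hence all endomorphism algebras are semisimple. By \cite[Lemma~2]{Jan}, the idempotent completion is a semisimple abelian category. By \cite[Thm.~2.11]{DM}, it is the category of representations of the group of tensor automorphisms of its forgetful functor, and this group is $\Gamma$. Therefore $T^k=(V^{\otimes k})^\Gamma$.

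Finally, $\gamma\in\Wedge^kV$ lies in $\cS(Z)$ if and only if the corresponding alternating tensor lies in $T^k$. Indeed, up to non-zero factors, $\gamma$ is the pull-back of this tensor along the diagonal, and the tensor is a K\"unneth component of the pull-back of $\gamma$ along the sum map $Z^k\to Z$. The K\"unneth projectors are linear combinations of pull-backs by endomorphisms. \Qed

\medskip
We can now answer Q2. For a system $\cS$, let $\Delta(\cS)\subseteq\Delta$ be the subgroup generated by the degrees of its classes.

\para{~Theorem.}\label{thm}(i) \textsl{If $\cS$ is the smallest system containing a given set of Hodge classes, then the degrees of these classes generate $\Delta(\cS)$. In particular $\Delta(\cD_c)=\Delta_c$.}

(ii) \textsl{If $\cS\supseteq\cD_2$, then a Hodge class lies in $\cS$ if and only if all its degrees lie in $\Delta(\cS)$.}

\Proof Divisor classes have degree $0$ by Lemma~\ref{bound}. So the Hodge classes with degrees in a given subgroup of $\Delta$ form a system, by section~\ref{degrees}. This and Lemma~\ref{bound} prove (i).

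For (ii), let $\gamma\in\cB(X)$ have its degrees in $\Delta(\cS)$. Then they lie in the group generated by the degrees of finitely many classes $\gamma_1,\dots,\gamma_t$ of $\cS$. Membership in $\cS$ can be tested after pulling back to a product. So we may assume that all these classes live on $X\ne0$.

Let $\Lambda\subseteq\Z[\Irr]$ be generated by the relations among the constituents of $V_{X,\C}$. Let $\Lambda_0\subseteq\Lambda$ be the common kernel of the $\deg_j$. It is finitely generated. By Lemma~\ref{rel}, it lies in the group generated by finitely many relations of length $2$ and $4$. Choose $Z=X\times Y$ such that all terms of these relations occur in $V=V_{Z,\C}$. By Lemma~\ref{exist}(iv), we can enlarge $Z$ so that $V$ also contains every admissible representation of every simple ideal of $\Lie H$, where $H=\Hg(Z)_\C$.

Let $\Gamma$ be as in Lemma~\ref{tann}, and let $g\in\Gamma(\C)$. We claim that $g$ acts on $\cB(X)_\C$ through a character of $\Delta$.

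Since $\cS\supseteq\cD_2$, the element $g$ fixes all $H$-invariants in $V^{\otimes2}$ and $V^{\otimes4}$. So it preserves the polarization and commutes with $\End_H(V)$, and conjugation by $g$ commutes with every $H$-equivariant projector of $\End(V)$. Thus $g$ preserves every $H$-submodule of $V$ and normalizes every $\fg_j\subseteq\End(V)$. By the choice of $Z$, the induced automorphism of $\fg_j$ fixes the class of each admissible representation. Table~\ref{tab} shows that it is inner in cases (a)--(d), and is induced by $\mathrm O(\St)$ in case (e). Consequently
$$g=g_0\,s\,z,$$
where $g_0\in H(\C)$, $s$ is a product of some of the $s_j$, and $z$ centralizes all $\fg_j$.

Like $g$, $g_0$ and $s$, the element $z$ commutes with $\End_H(V)$, which contains the center of $\Lie H$. So $z$ lies in the center of $\End_H(V)$, and acts on the $U$-isotypic part of $V$ as a scalar $\lambda(U)$. In case (e) we have $c_j\ge4$, so $s$ fixes the $H$-invariants in $V^{\otimes2}$ and $V^{\otimes4}$, by Lemma~\ref{bound}. Hence $z$ fixes them too. Therefore $\lambda$, extended multiplicatively, is trivial on the chosen relations of length $2$ and $4$, and so on $\Lambda_0$. Since $\C^*$ is divisible, there are $z_j\in\C^*$ with $\lambda(x)=\prod_jz_j^{\deg_jx}$ for all $x\in\Lambda$.

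Take an element of $\cB(X)_\C$ of degree $(d_j)$. Write it as an alternating tensor, and decompose $V_{X,\C}$ into irreducibles. Each non-zero component lies in a product $U_1\otimes\dots\otimes U_k$ such that $\sum U_i$ is a relation with $\deg_j=d_j$ for all $j$ in case (d). So $z$ multiplies the element by $\prod z_j^{d_j}$. Each $s_j$ multiplies it by $(-1)^{d_j}$, and $g_0$ fixes it. This proves the claim.

By Lemma~\ref{tann}, $g$ fixes $\gamma_1,\dots,\gamma_t$. So its character is trivial on their degrees, hence on the degrees of $\gamma$. Thus $\Gamma$ fixes the pull-back of $\gamma$ to $Z$. By Lemma~\ref{tann} again, this pull-back lies in $\cS(Z)$, and restricting to $X$ gives $\gamma\in\cS(X)$. \Qed

\para{~Criterion.}\label{crit2}{\slshape Let $X$ be a complex abelian variety and $F\subseteq\End^0(X)$ a subfield such that $W_F$ consists of Hodge classes. Call a simple ideal $\fg_j$ of $\Lie\Hg(X)_\C$ \textup{unbalanced} if, for some $\sigma$,

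$j$ is in case \textup{(d)} of Table~\ref{tab}, and $\St$ and $\St^\vee$ have different multiplicities in the $\fg_j$-module $V_\sigma$, or

$j$ is in case \textup{(e)}, and $\St$ has odd multiplicity in the $\fg_j$-module $V_\sigma$.

\noindent For $c\ge2$ we have $W_F\subseteq\cD_c(X)$ if and only if $c_j\le c$ for all unbalanced $j$. Thus $\ec(W_F)=1$ if the equivalent conditions of Criterion~\ref{crit1} hold, and otherwise
$$\ec(W_F)=\max\big(\{2\}\cup\{c_j\mid j\text{ unbalanced}\}\big).$$}

\Proof The operators $t_j(z)$ and $s_j$ act on $w_\sigma$ by their determinants on $V_\sigma$. So $w_\sigma$ is homogeneous. Its $j$-degree is the difference of the two multiplicities in case (d), and the multiplicity modulo $2$ in case (e). The degrees of the elements of $W_F$ are those of the $w_\sigma$. Now apply Theorem~\ref{thm} to $\cD_c$. \Qed

\para{~Examples.}(i) Let $F$ be a CM field, $r=2n\ge4$, and let $X$ be very general of Weil type. Then $\Hg(X)$ is the full special unitary group, with all signatures $(n,n)$. Every simple ideal is in case (d) and unbalanced, so $\ec(W_F)=n$. These classes cannot be built from Hodge classes of smaller codimension on any abelian varieties. It does not help to add all Hodge classes on CM abelian varieties, since these have degree $0$.

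(ii) Let $F$ be imaginary quadratic. Let $Y$ be very general with an $F$-action of signature $(p,q)$, where $p\ge q\ge1$ and $p\ge2$. Put $X=Y\times A^{p-q}$, where $A$ is an elliptic curve with $F$-action of signature $(0,1)$. Then $W_F$ consists of Hodge classes of codimension $p$, which are exceptional when non-zero. The only simple ideal is $\mathfrak{sl}_{p+q}$, and
$$\ec(W_F)=p\quad\text{if }q\ge2,\qquad\ec(W_F)=2\quad\text{if }q=1 .$$
In both cases $\Wedge V_\sigma$ has invariants only in exterior degrees $0$ and $2p$. Projecting to $\Wedge V_\sigma$ shows that $W_F\not\subseteq\cA_{p-1}(X)$. So the auxiliary factor in Lemma~\ref{stable} is needed.

(iii) For $c\ge2$, the endomorphism algebra and its action on the tangent space do not decide Q1. Start from the variety of signature $(4,1)$ in (ii), and apply the construction of Lemma~\ref{exist}(iv) to $P=\Wedge^2\St$ with $K=F$. This gives a tenfold $Y'$ with $\End^0(Y')=F$ and signature $(6,4)$. Its simple ideal is in case (b). So $\ec(W_F)=2$ on $Y'\times A^2$, whereas a very general tenfold of this signature gives $6$.

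(iv) Let $\End^0(X)$ be a definite quaternion algebra over $\Q$, let $\dim X=2n\ge8$, and suppose that $\Hg(X)$ is a form of $\mathrm{SO}_{2n}$ with $V_{X,\C}=\St\oplus\St$. Let $F$ be a quadratic subfield, so that $V_\sigma=\St$. If $n\ge5$ then $\ec(W_F)=n$. If $n=4$, then $\mu$ has two eigenvalues on exactly one half-spin representation. This representation is admissible if and only if $\Aut(\C)$ does not interchange the half-spins. So $\ec(W_F)=2$ if $\Hg(X)$ is of inner type over $\Q$, and $\ec(W_F)=4$ otherwise.

\para{~Corollary.}\textsl{Let $g\ge4$. Every Hodge class on a product of abelian varieties of dimension $\le g$ has essential codimension at most $g-2$. The bound is attained by Weil classes.}

\Proof By Theorem~\ref{thm} it suffices to show that $c_j\le g-2$ whenever $j$ is in case (d) or (e) and $\fg_j$ acts non-trivially on a space $V_{Y,\C}$ with $\dim Y\le g$. In case (e) the multiplicity of $\St$ is even, so $c_j=n\le g/2$. In case (d) both $\St$ and $\St^\vee$ occur, so $N\le g$. This suffices unless $c_j=N-1$. In that event $j$ has two distinct non-compact conjugates. They cannot both act non-trivially on one irreducible constituent, since $\mu$ would then have three eigenvalues. So $4N\le2g$ and $c_j<g/2$. Example (ii) with $(p,q)=(g-2,2)$ attains the bound. \Qed

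\para{}We end with the $\ell$-adic setting. Let $X$ be an abelian variety over an algebraically closed field of any characteristic, and let $\ell$ be a prime different from the characteristic. Take $V_X=\HH^1(X,\Q_\ell)$ and $W_F=\Wedge^r_{F\otimes\Q_\ell}V_X$. Ignoring Tate twists, let $\cD(X)$ be the $\Q_\ell$-algebra generated by divisor classes.

Criterion~\ref{crit1} holds in this setting, with $\overline\Q_\ell$ in place of $\C$ and with no assumption that $W_F$ consists of Tate classes. Its proof uses only three facts, all valid over any algebraically closed field \cite[\S\S19--21]{Mum}: the description of divisor classes by the Rosati involution together with Albert's classification, the faithfulness of $\End^0(X)\otimes\Q_\ell$ on $V_X$, and the rationality of characteristic polynomials. The last of these shows that the first cohomology of an abelian variety with $F$-action is free over $F\otimes\Q_\ell$. The density argument is applied to the rational N\'eron--Severi group. This extends the case of number fields considered in \cite[\S16]{MZ}. By contrast, the proof of Criterion~\ref{crit2} depends on Riemann's theorem through Lemma~\ref{exist}, and we claim no analogue of it for Tate classes.

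\begin{thebibliography}{99}
\small
\bibitem{Del} P.~Deligne, \textsl{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc.\ Sympos.\ Pure Math.\ 33, Part 2 (1979), 247--289.
\bibitem{DM} P.~Deligne and J.S.~Milne, \textsl{Tannakian categories}, Lecture Notes in Math.\ 900 (1982), 101--228.
\bibitem{Haz} F.~Hazama, \textsl{On the general Hodge conjecture for abelian varieties of CM-type}, Publ.\ RIMS 39 (2003), 625--655.
\bibitem{Jan} U.~Jannsen, \textsl{Motives, numerical equivalence, and semi-simplicity}, Invent.\ Math.\ 107 (1992), 447--452.
\bibitem{Mar} E.~Markman, \textsl{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.
\bibitem{MilLef} J.S.~Milne, \textsl{Lefschetz classes on abelian varieties}, Duke Math.\ J.\ 96 (1999), 639--675.
\bibitem{MilAIM} J.S.~Milne, \textsl{The Tate conjecture over finite fields (AIM talk)}, arXiv:0709.3040.
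\bibitem{MilRep} J.S.~Milne, \textsl{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.
\bibitem{MZ} B.J.J.~Moonen and Yu.G.~Zarhin, \textsl{Weil classes on abelian varieties}, J.\ reine angew.\ Math.\ 496 (1998), 83--92. Statements and numbers refer to arXiv:alg-geom/9612017.
\bibitem{Mum} D.~Mumford, \textsl{Abelian varieties}, Oxford Univ.\ Press, 1970.
\bibitem{Murty} V.K.~Murty, \textsl{Exceptional Hodge classes on certain abelian varieties}, Math.\ Ann.\ 268 (1984), 197--206.
\bibitem{OAI} OpenAI, \textsl{The rational Hodge conjecture for CM abelian varieties}, preprint (2026), github.com/openai/math.
\bibitem{Sat} I.~Satake, \textsl{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer.\ J.\ Math.\ 87 (1965), 425--461.
\bibitem{Shim} G.~Shimura, \textsl{On analytic families of polarized abelian varieties and automorphic functions}, Ann.\ of Math.\ 78 (1963), 149--192.
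\bibitem{Weil} A.~Weil, \textsl{Abelian varieties and the Hodge ring}, Collected Papers, Vol.~III, Springer, 421--429.
\end{thebibliography}

\end{document}
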